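# Sample complexity of many-body quantum sign structures: an exponential barrier for Hadamard learning and two ways past it

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many samples are needed to learn the sign structure of a spin-1/2 Heisenberg ground state. Schurov et al. found in simulations of 24 spins that a Hadamard transform of a small training set predicts signs far better than a neural network. We prove that this method does not scale: on the triangular and kagome lattices, at every spatial anisotropy, it needs exponentially many samples. The proof assumes nothing about the gap or the phase. We then give two learning procedures with polynomial guarantees. The first uses the degree-two Fourier coefficients of the Born distribution. Its number of sign labels is set by the number of low-lying singlets, and it needs no labels if the ground state is isolated. The second learns a non-degenerate ground state of any of these $J_1$–$J_2$ models to error $\varepsilon$ from $O(N/\varepsilon)$ labels, up to a logarithm in $\varepsilon$, however small the gap. Both procedures still take exponential time.

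## 1 Introduction

Much of the difficulty in approximating the ground state of a frustrated magnet lies in its signs. A real normalized state of $N$ spins can be written as

$$|\psi\rangle=\sum_{x\in\{0,1\}^N}s(x)\sqrt{\pi(x)}\,|x\rangle ,$$

where $x_i=0$ denotes spin up, $\pi=\psi^2$ is the Born distribution, and $s=\operatorname{sign}\psi$. For a bipartite antiferromagnet, $s$ is a single parity function $\chi_y(x)=(-1)^{x\cdot y}$ [1]. With frustration, neural networks trained on some of the signs often fail to predict the others [2,3].

We consider this prediction problem. Configurations $y$ are drawn independently from $p_\alpha\propto|\psi|^\alpha$, with $\alpha=2$ unless stated otherwise. A *labelled* sample is a pair $(y,s(y))$, and an *unlabelled* sample is $y$ alone. A predictor $f$ is scored by its sign overlap

$$\mathcal O(f)=\sum_x\pi(x)\,s(x)\operatorname{sign}f(x).$$

An error probability $\varepsilon$ under $\pi$ gives $\mathcal O\ge1-2\varepsilon$.

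Schurov, Kravchenko, Katsnelson, Bagrov and Westerhout [4] introduced two procedures for this task. *Hadamard learning* applies the transform $T_{xy}=2^{-N/2}\chi_x(y)$ to the training signs. *Fourier learning* estimates all $2^N$ Boolean Fourier coefficients and keeps the largest. Both generalize from a few hundred labels on a 24-spin kagome cluster, and the first was proposed as a component of variational calculations. The evidence is numerical and leaves the dependence on $N$ open.

Later work relates Fourier spectra to the size of network representations [5,6], which is a different question from the amount of data needed. Signs can also be recovered when the Hamiltonian and the amplitudes are given, heuristically [7] or, for exact amplitudes, by a semidefinite program [8]. Finally, a gapped ground state is robustly determined by its local density matrices [9,10], which in general must be measured in several bases.

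Our results are the following.

1. Hadamard learning needs $e^{\Omega(N)}$ samples for every real ground state of the triangular and kagome antiferromagnets, at all positive $J_1,J_2$. The same holds on the unfrustrated square lattice. For singlets, the bound extends to every sampling power $0<\alpha\le2$ (Theorem 1).
2. *Correlation learning* recovers the signs of the lowest singlet of any Heisenberg model without knowing its lattice or couplings. If at most $d$ singlet levels lie within $\Delta$ of the lowest, it uses $\tilde O(d/\varepsilon)$ labels, independently of $N$. For bounded couplings it also uses $\operatorname{poly}(N,d,1/\Delta,1/\varepsilon)$ unlabelled samples. For $d=1$ it uses no labels (Theorem 2).
3. *Resolvent learning* needs no gap. For a non-degenerate ground state and fixed accuracy, it uses $O(N)$ labels if the lattice is known, and $O(N^3)$ if the lattice and all couplings are unknown (Theorem 3).

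Thus, on the lattices above, the number of samples drops from provably exponential to provably polynomial.

Section 2 proves the lower bound, and Section 3 presents the new procedures. Section 4 discusses what remains open. Two technical estimates are proved in the appendices.

## 2 Sample complexity of Hadamard learning

In this section the lattice is triangular, kagome or square, and periodic with at least $L_0$ unit cells in each direction. The Hamiltonian is

$$H=\sum_eJ_e(\zeta_e+\kappa_e),\qquad \zeta_e=Z_iZ_j,\qquad \kappa_e=X_iX_j+Y_iY_j=2(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+).$$

The sum runs over nearest-neighbour bonds $e=\{i,j\}$. Each $J_e$ is one of two positive numbers $J_1,J_2$, in any pattern, which includes the anisotropic models of [4]. The ground energy is $E$. Positive constants $C,c$ may change from line to line and never depend on the system size.

Up to normalization, the Hadamard predictor built from $K$ samples is

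$$F(x)=\sum_{j=1}^K s(y_j)\chi_x(y_j).$$

**Theorem 1.** *Fix $J_1,J_2>0$ and $0<\alpha\le2$. There are $c>0$ and $L_0$ with the following property. Let $\psi$ be any real ground state of $H$, assumed to be a singlet if $\alpha<2$. Then*

$$\mathbb E\,\mathcal O(F)^2\le 3K e^{-cN},$$

*where the expectation is over the training set.*

In particular, reaching $|\mathcal O|\ge\gamma$ with probability $1/2$ requires $K\ge\gamma^2e^{cN}/6$.

### 2.1 Bias of the predictor

For a function $w$ with $|w|\le1$, define

$$b_w(x)=\sum_yp_\alpha(y)w(y)\chi_x(y).$$

Each term of $F(x)$ is a $\pm1$ coin with mean $b_s(x)$.

It is easy to see why the method can work. A singlet satisfies $T\psi=\pm\psi$, so at $\alpha=1$ we have $b_s(x)=\pm2^{N/2}\psi(x)/\|\psi\|_1$. The coins then lean towards the correct sign structure, up to its global sign. For a product of dimer singlets, $|b_s|=1$ on the support of $\psi$ and one sample suffices. A lower bound must therefore exclude such states, along with exponentially rare components of $\psi$ that resemble them.

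Write $Z^x=\prod_iZ_i^{x_i}$. The central estimate is the following.

**Proposition 1.** *For every real ground state $\psi$ and every real vector $v$ with $\|v\|\le1$,*

$$\sum_x\pi(x)\,|\langle v|Z^x|\psi\rangle|\le e^{-cN}.$$

For $\alpha=2$, the choice $v(y)=w(y)\psi(y)$ gives

$$\sum_x\pi(x)|b_w(x)|\le e^{-cN}\qquad\text{for all }|w|\le1.\tag{1}$$

Appendix B extends (1) to $\alpha<2$ for singlets.

*Proof of Theorem 1 from (1).* Fix $x,x'$. The pair $\big(s(y)\chi_x(y),\,s(y)\chi_{x'}(y)\big)$ takes the value $(a,a')\in\{\pm1\}^2$ with probability

$$\tfrac14\big[1+a\,b_s(x)+a'\,b_s(x')+aa'\,b_{\chi_{x'}}(x)\big].$$

Let $\beta=|b_s(x)|+|b_s(x')|+|b_{\chi_{x'}}(x)|$. Then $K$ independent pairs are within total variation distance $K\beta/2$ of independent fair coins. For fair coins, $\operatorname{sign}F(x)\operatorname{sign}F(x')$ has mean zero. Hence

$$\big|\mathbb E\operatorname{sign}F(x)\operatorname{sign}F(x')\big|\le K\beta .$$

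Average over independent $x,x'\sim\pi$ and apply (1) to each of the three terms. ∎

Taking $v=|y\rangle$ in Proposition 1 also gives $\max p_\alpha\le\max\pi\le e^{-2cN}$. For subexponential $K$, it therefore makes no difference whether repeated samples are discarded or the training set is excluded from the score.

We prove Proposition 1 in two steps. First, any two low-energy states carry exchange energy on many adjacent bonds. Second, we use copies of the system to turn this local fact into an exponential bound.

### 2.2 Exchange energy in low-energy states

Call a density matrix $\rho$ *$\delta$-low* if $\langle H\rangle_\rho\le E+\delta N$. Two bonds are *adjacent*, written $e\sim f$, if they share exactly one site. We use three elementary facts.

*Anticommutation.* If $e\sim f$, then $\zeta_e$ and $\kappa_f/2$ anticommute and have norm one. Every state therefore obeys

$$\langle\zeta_e\rangle^2+\tfrac14\langle\kappa_f\rangle^2\le1.\tag{2}$$

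*Stationarity.* Let $G$ be a sum of anti-Hermitian terms of bounded norm and range, with boundedly many terms per site. Then $\|[[H,G],G]\|\le CN$. The energy $\langle e^{-tG}He^{tG}\rangle_\rho$ is at least $E$ for all real $t$. Taylor's formula at $t=\pm\sqrt\delta$ gives, for $\delta$-low $\rho$,

$$|\langle[H,G]\rangle_\rho|\le C\sqrt\delta\,N.\tag{3}$$

*Measurement.* Suppose we measure the magnetizations of some disjoint sets of sites. On average this sets $\langle\kappa_f\rangle$ to zero on each bond leaving one of the sets, and changes no other term of $H$. Some outcome therefore raises the energy by at most $\sum_fJ_f|\langle\kappa_f\rangle|$, summed over those bonds.

The first lemma says that two neighbouring spins cannot both be classical.

**Lemma 1.** *Let $\rho$ be $\delta$-low, and let $Z_i$ have a definite value $z_i$ for each $i$ in a set $D$. Then at most $C\delta^{1/4}N$ sites of $D$ have a neighbour in $D$.*

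*Proof.* We may assume $\delta\le1$. For $i\in D$ with $z_i=1$, put

$$S_i=\sum_lJ_{il}\sigma_l^+,\qquad R_i=\sigma_i^-S_i,\qquad r_i=\langle S_i^\dagger S_i\rangle,\qquad h_i=z_i\sum_lJ_{il}\langle Z_l\rangle,$$

where $l$ runs over the neighbours of $i$. If $z_i=-1$, interchange $\sigma^+$ and $\sigma^-$.

The part of $H$ that flips spin $i$ is $2(R_i+R_i^\dagger)$. Since $Z_i$ is definite,

$$\langle[H,R_i-R_i^\dagger]\rangle=4\langle R_i^\dagger R_i-R_iR_i^\dagger\rangle=4r_i .$$

Thus (3) gives $\sum_{i\in D}r_i\le C\sqrt\delta N$.

Applying $X_i$ on a set of pairwise non-neighbouring sites of $D$ changes the energy by $-2\sum h_i$. All degrees are at most six, so the sites split into seven such sets. It follows that $\sum_{i\in D}\max(h_i,0)\le C\delta N$.

We claim that if $i\in D$ has a neighbour $j\in D$, then

$$\max(h_i,0)+C\sqrt{r_i}\ge\min(J_1,J_2).\tag{4}$$

Summing (4) and using the Cauchy–Schwarz inequality will prove the lemma.

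By symmetry take $z_i=1$. If $z_j=-1$, then $r_i\ge J_{ij}^2$ and (4) holds. If $z_j=1$, then $r_i=\langle S^\dagger S\rangle$ and $h_i=J_{ij}+\langle M\rangle$, where

$$S=\sum_{l\ne j}J_{il}\sigma_l^+,\qquad M=\sum_{l\ne j}J_{il}Z_l .$$

On $\ker S$, two operators have nonnegative expectation.

- The first is $\sum_{l\ne j}J_{il}^2Z_l=[S,S^\dagger]$.
- The second is $\sum_{l\ne j}Z_l$. A diagonal similarity transformation turns $S$ into the ordinary total raising operator, which is injective on sectors of negative magnetization.

Both coupling values satisfy $J=(J^2+J_1J_2)/(J_1+J_2)$. So $M$ is a positive combination of these two operators and has nonnegative expectation on $\ker S$.

Now split a purification of $\rho$ into its component in $\ker S$ and the remainder. The remainder has norm at most $C\sqrt{r_i}$, with a uniform constant because only finitely many operators $S$ occur. Hence $\langle M\rangle\ge-C\sqrt{r_i}$, which proves (4). ∎

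Next we treat states made of dimers and single spins. Partition the lattice into *blocks*, each a site or a bond. Call a bond *lone* if it joins two different blocks and is the only bond joining them.

**Lemma 2.** *Every such partition has at least $N/2$ lone bonds. If $\rho$ is $\delta$-low and every block has a definite magnetization, then*

$$\sum_{e\ \mathrm{lone}}(1-\langle\zeta_e\rangle)\le C\sqrt\delta\,N .$$

*Proof.* Let $n\le N/2$ be the number of dimers, that is, two-site blocks. A bond between blocks that is not lone lies on a triangle containing a dimer, or on a four-cycle whose other two disjoint sides are dimers.

- The kagome lattice has $2N$ bonds and no four-cycles, and each dimer lies on one triangle. At least $2N-3n$ bonds are lone.
- The triangular lattice has $3N$ bonds. Every four-cycle has a diagonal, so the second case implies the first. Each dimer lies on two triangles, so at least $3N-5n$ bonds are lone.
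- The square lattice has $2N$ bonds and no triangles. At most $n$ plaquettes contain two dimers, so at least $2N-3n$ bonds are lone.

Each count is at least $N/2$.

For a lone bond $e=\{i,j\}$, let $\Pi_e$ project onto the actual magnetizations of its two blocks, and put $R=\sigma_i^+\sigma_j^-\Pi_e$. Then $\rho R=0$, so $\langle[H,R-R^\dagger]\rangle=2\operatorname{Re}\langle HR\rangle$. The only term of $H$ that restores all block magnetizations is $2J_e\sigma_i^-\sigma_j^+$. Therefore

$$\langle[H,R-R^\dagger]\rangle=4J_e\Pr(i\downarrow,\ j\uparrow).$$

Sum over both orientations of all lone bonds and apply (3). ∎

**Lemma 3.** *There are $\eta,c_0>0$ such that any two $\eta$-low states $\rho,\rho'$ satisfy*

$$\sum_{e\sim f}|\langle\kappa_e\rangle_\rho|\,|\langle\kappa_f\rangle_{\rho'}|\ge c_0N ,$$

*where the sum is over ordered pairs.*

*Proof.* In a given state, call a bond *active* if $|\langle\kappa_e\rangle|\ge\eta$. A site is *idle* if it has no active bond, and a *fork* if it has at least two. The constants below do not depend on $\eta$.

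*Few idle sites are neighbours.* Measure $Z_i$ on all idle sites of $\rho$. Some outcome gives a $C\eta$-low state. By Lemma 1, at most $C_1\eta^{1/4}N$ idle sites have an idle neighbour.

*Forks are abundant.* Suppose $\rho'$ has $\theta N$ forks. Its active bonds that touch no fork are pairwise disjoint. Take them as dimers, take the remaining sites as single blocks, and measure all block magnetizations. Every bond between blocks is inactive or touches a fork. Some outcome therefore gives a $\delta_1$-low state with $\delta_1=C(\eta+\theta)$, and we may assume $\delta_1\le1$.

Let $D$ be the set of endpoints of lone bonds, so $|D|\ge N/6$. In the measured state, $\langle\kappa_e\rangle=0$ on lone bonds. Every other bond touching $D$ is adjacent to a lone bond. By (2), Lemma 2 and the Cauchy–Schwarz inequality,

$$\sum_{f\text{ touching }D}|\langle\kappa_f\rangle|\le C\delta_1^{1/4}N .$$

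Measuring $Z_i$ on $D$ then gives a $C\delta_1^{1/4}$-low state. Every site of $D$ has a neighbour in $D$, so Lemma 1 yields $1/6\le C\delta_1^{1/16}$. Hence $\eta+\theta\ge\theta_0$ for a constant $\theta_0>0$.

*Combining the two states.* Choose $\eta$ so that $\eta+C_1\eta^{1/4}\le\theta_0/2$. Then at least $\theta_0N/2$ forks $i$ of $\rho'$ fall into one of two cases.

- Site $i$ is not idle in $\rho$. Take a $\rho$-active bond $e$ at $i$, and a $\rho'$-active bond $f\ne e$ at $i$.
- Site $i$ is idle in $\rho$, but none of its neighbours is. Take a $\rho'$-active bond $f=\{i,j\}$ and a $\rho$-active bond $e$ at $j$. Here $e\ne f$ because $i$ is idle.

In both cases $e\sim f$, and the pair contributes at least $\eta^2$. A pair arises from at most two forks, so $c_0=\eta^2\theta_0/4$ works. ∎

### 2.3 Replicas and the exponential bound

Take $k+1$ copies of the system, labelled $0,1,\dots,k$, and define the diagonal unitary

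$$U|x,y_1,\dots,y_k\rangle=(-1)^{x\cdot(y_1+\dots+y_k)}|x,y_1,\dots,y_k\rangle .$$

The Hamiltonian $A=U\big(\sum_aH^{(a)}\big)U$ has ground energy $(k+1)E$ and ground state $\Psi=U\psi^{\otimes(k+1)}$. Since $U$ is a product of on-site gates, $A$ is still a nearest-neighbour Hamiltonian.

Call a state *replica-product* if it has the form $\omega_0\otimes\dots\otimes\omega_k$, with each $\omega_a$ an arbitrary state of one copy. The next lemma gives an extensive entanglement gap, in the sense of [11], between the copies.

**Lemma 4.** *For a sufficiently large even constant $k$, every replica-product state $\omega$ has $\langle A\rangle_\omega\ge(k+1)E+\eta N$.*

*Proof.* Let $\rho_a$ be the marginal of $U\omega U$ on copy $a$, so that $\langle A\rangle_\omega=\sum_a\langle H\rangle_{\rho_a}$. If the claim fails, every $\rho_a$ is $\eta$-low. Conjugation by $U$ gives, for $1\le a\le k$,

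$$\langle\kappa_e\rangle_{\rho_0}=\langle\kappa_e\rangle_{\omega_0}\prod_{a=1}^k\langle\zeta_e\rangle_{\omega_a},\qquad \langle\kappa_f\rangle_{\rho_a}=\langle\kappa_f\rangle_{\omega_a}\langle\zeta_f\rangle_{\omega_0}.$$

Fix $e\sim f$ and put $u^2=\sum_{a\ge1}\langle\kappa_f\rangle_{\omega_a}^2$ with $u\ge0$. By (2), $|\langle\kappa_e\rangle_{\rho_0}|\le2e^{-u^2/8}$. Also $\sum_{a\ge1}|\langle\kappa_f\rangle_{\rho_a}|\le\sqrt k\,u$. Therefore

$$\sum_{a=1}^k|\langle\kappa_e\rangle_{\rho_0}|\,|\langle\kappa_f\rangle_{\rho_a}|\le2\sqrt k\,ue^{-u^2/8}\le4\sqrt k .$$

There are at most $30N$ ordered adjacent pairs. Summing over them and applying Lemma 3 to each pair $(\rho_0,\rho_a)$ gives $kc_0\le120\sqrt k$. This is false for $k>(120/c_0)^2$. ∎

An extensive energy difference implies an exponentially small overlap.

**Lemma 5.** *Let $A$ be a nearest-neighbour Hamiltonian with bounded terms on a fixed number of copies of the lattice, with ground energy $E_A$. Suppose all replica-product states have energy at least $E_A+\gamma N$, with $\gamma>0$ fixed. Then, for $L_0$ large enough, every unit ground vector $\Psi$ and every replica-product unit vector $\Phi$ satisfy $|\langle\Phi|\Psi\rangle|\le e^{-cN}$.*

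The proof is in Appendix A.

*Proof of Proposition 1.* It suffices to consider $\|v\|=1$. Apply Lemmas 4 and 5 with $\Phi=\psi\otimes v^{\otimes k}$:

$$\sum_x\pi(x)\,\langle v|Z^x|\psi\rangle^k=\langle\Phi|\Psi\rangle\le e^{-cN}.$$

Since $k$ is even, Jensen's inequality bounds the first absolute moment by $e^{-cN/k}$. ∎

## 3 New learning algorithms

Hadamard learning uses the invariance of the state under one global rotation. The procedures below use more information: the state minimizes an energy with few parameters, even when these parameters are unknown.

We need two standard results.

- Any $n\ge p$ real polynomials of degree at most $q$ in $p$ variables realize at most $(8eqn/p)^p$ sign vectors in $\{-1,0,1\}^n$. This is Warren's bound [12], in the form of [13, Corollary 2.1].
- Suppose a class of predictors realizes at most $M$ sign vectors on any $2K$ configurations, with $K\ge8/\varepsilon$. With probability at least $1-2M\,2^{-\varepsilon K/2}$, every predictor in the class that reproduces $K$ independent labels has error at most $\varepsilon$ [14].

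Suppose a class is a union of $n_0$ families, and that within each family $f(x)$ is a polynomial of degree at most $q$ in $p$ parameters. The two results imply that

$$K=\frac C\varepsilon\Big(p\log\frac{2q}\varepsilon+\log\frac{n_0}\beta\Big)\tag{5}$$

labels suffice for this conclusion with probability $1-\beta$. Here and below $0<\varepsilon,\beta\le1/2$.

### 3.1 Correlation learning

Let $H=\sum_{i<j}J_{ij}\,\vec\sigma_i\cdot\vec\sigma_j$ have arbitrary real couplings. Let $\psi$ be a real singlet with the lowest singlet energy $E$. Rotation invariance gives

$$\langle\psi|\vec\sigma_i\cdot\vec\sigma_j|\psi\rangle=3\sum_x\pi(x)(-1)^{x_i+x_j}.\tag{6}$$

The degree-two Fourier coefficients of $\pi$ thus determine the energy for every choice of couplings. They can be estimated without seeing any sign.

Assume that at most $d$ singlet levels, counted with multiplicity, lie below $E+\Delta$, and that $\sum_{i<j}|J_{ij}|\le\Gamma\Delta$ for some $\Gamma\ge1$. The learner is told only $d$ and $\Gamma$. Given a tolerance $0<\mu<1$, it proceeds in three steps.

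1. Estimate the right side of (6) by an average $\hat c_{ij}$ over $K_0$ unlabelled samples. Let $\mathcal F$ be the set of real density matrices on the singlet space that satisfy
$$\big|\operatorname{Tr}\rho\,\vec\sigma_i\cdot\vec\sigma_j-\hat c_{ij}\big|\le\frac{\mu}{2\Gamma}\qquad\text{for all }i<j.$$
2. Find $\rho_*\in\mathcal F$ maximizing $\log\det(\rho+\mu)$. Let $P$ project onto its $d$ leading eigenvectors.
3. By linear programming, find a vector $\varphi$ in the range of $P$ whose signs match $K_1$ fresh labelled samples. Predict $\operatorname{sign}\varphi(x)$.

**Theorem 2.** *With $\mu=\beta/(6(d+1)K_1)$ and*

$$K_1=O\!\Big(\frac{d\log(2/\varepsilon)+\log(1/\beta)}\varepsilon\Big),\qquad K_0=O\!\Big(\frac{\Gamma^2}{\mu^2}\log\frac N\beta\Big),$$

*correlation learning achieves $\mathcal O(\varphi)\ge1-2\varepsilon$ with probability at least $1-\beta$.*

*If $d=1$, take $\mu=\varepsilon/4$ and omit step 3. The leading eigenvector of $\rho_*$ then achieves $|\mathcal O|\ge1-2\varepsilon$ with the same probability, from $O(\Gamma^2\varepsilon^{-2}\log(N/\beta))$ unlabelled samples and no labels.*

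*Proof.* By Hoeffding's inequality, all estimates lie within $\mu/(4\Gamma)$ of their means with probability at least $1-\beta/3$. Then $|\psi\rangle\langle\psi|\in\mathcal F$, and every $\rho\in\mathcal F$ satisfies

$$\operatorname{Tr}\rho H-E\le\frac\mu\Gamma\sum_{i<j}|J_{ij}|\le\mu\Delta .$$

So $\rho$ has weight at most $\mu$ outside a subspace of dimension at most $d$. Its eigenvalues beyond the $d$ largest therefore sum to at most $\mu$.

The derivative of $\log\det(\rho+\mu)$ at $\rho_*$ in the direction $|\psi\rangle\langle\psi|-\rho_*$ is nonpositive. This gives

$$\langle\psi|(\rho_*+\mu)^{-1}|\psi\rangle\le\operatorname{Tr}\frac{\rho_*}{\rho_*+\mu}\le d+1.\tag{7}$$

Outside the range of $P$, the eigenvalues of $\rho_*$ are at most $\mu$. Hence $(\rho_*+\mu)^{-1}\ge(1-P)/(2\mu)$, and

$$\|\psi-P\psi\|^2\le2\mu(d+1).$$

Wherever $P\psi$ has the wrong sign or vanishes, $\pi(x)\le(\psi-P\psi)(x)^2$. So $P\psi$ errs with probability at most $2\mu(d+1)$. This proves the case $d=1$.

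In general, $P\psi$ matches all $K_1$ labels with probability at least $1-\beta/3$, so step 3 has a solution. Apply (5) with $p=d$, $q=n_0=1$ and failure probability $\beta/3$. Every solution then has error at most $\varepsilon$. ∎

For $d=1$, the passage from energy to fidelity is the argument of [9,10]. Identity (6) makes it available from one measurement basis and without signs. For $d>1$, the correlations need not determine the state. Inequality (7), an instance of the Kiefer–Wolfowitz optimality condition [15], shows that they still confine it to a small subspace. The theorem therefore covers nearly degenerate ground states with arbitrarily small splitting.

On a lattice with bounded couplings, $\Gamma=O(N/\Delta)$. Step 2 is a convex program with $2^{O(N)}$ variables. Solving it to accuracy $\mu^2/4$ replaces $d+1$ by $d+2$ in (7), which changes only constants. The total time is polynomial in $2^N$ and the number of samples, as it is for Fourier learning.

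### 3.2 Resolvent learning

The spectral assumption can be removed by using more labels. Let $H(\theta)=\sum_{a=1}^m\theta_aH_a$, where the $H_a$ are known real symmetric operators on $N$ spins. Suppose $\psi$ is a real ground state of $H(\theta_*)$ for an unknown $\theta_*$, and that the ground level has degeneracy at most $g$.

Consider the ansatz

$$f(x)=\langle x|\operatorname{adj}\big(H(\theta)-\lambda\big)|u\rangle ,\tag{8}$$

where $\operatorname{adj}$ is the adjugate matrix. The parameters are $\theta\in\mathbb R^m$, $\lambda\in\mathbb R$, and a real vector $u$ with at most $g$ nonzero entries. Resolvent learning returns any parameters that reproduce all training signs.

**Theorem 3.** *Such parameters exist. With probability at least $1-\beta$, every such choice has $\mathcal O(f)\ge1-2\varepsilon$, provided the number of labels is at least*

$$\frac C\varepsilon\Big[(m+g)\Big(N+\log\frac1\varepsilon\Big)+\log\frac1\beta\Big].$$

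*Proof.* Let $\Pi$ be the ground projector of $H(\theta_*)$ and $E$ its ground energy. At most $g$ columns of $\Pi$ span its range, so $\psi=\Pi u$ for an admissible $u$.

For $\lambda<E$, the adjugate is a positive multiple of $(H(\theta_*)-\lambda)^{-1}$. Moreover,

$$(E-\lambda)(H(\theta_*)-\lambda)^{-1}u\to\psi\qquad\text{as }\lambda\uparrow E .$$

For $\lambda$ close enough to $E$, the ansatz therefore has the correct sign wherever $\psi\ne0$.

There are at most $n_0=2^{Ng}$ choices for a set of $g$ positions containing the support of $u$. For each choice, (8) is a polynomial of degree at most $q=2^N$ in $p=m+g+1$ parameters. Apply (5). ∎

Counting sign patterns is a standard technique [13], and has been applied to quantum circuits in [16]. It applies here because the exponential degree of the resolvent costs only a factor $N$ in (5).

For the square, triangular and kagome families of [4], $m=2$. If the lattice is unknown, we allow all pair couplings and $m=N(N-1)/2$. When the $H_a$ have entries that are rationals of polynomial bit length, the parameters can be found in time $(K2^N)^{O(m+g)}$ by solving the polynomial inequalities [17].

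## 4 Discussion

For a non-degenerate triangular or kagome ground state, Theorems 1 and 3 give an exponential separation with no further hypothesis. At fixed accuracy, Hadamard learning needs $e^{\Omega(N)}$ Born samples, while $O(N)$ suffice. If the singlet gap is at least inverse polynomial, Theorem 2 shows that the samples need not carry any signs.

Theorem 1 is asymptotic and its constant is very small, so it is consistent with the results of [4] at $N=24$. It does show that the method cannot keep its advantage as the system grows. The failure is not caused by frustration: it also occurs on the square lattice, where the sign structure is a single parity.

Several limitations remain.

- We prove no lower bound for Fourier learning. Equation (1) controls the coefficients indexed by typical configurations and allows a few others to be large.
- The lower bound does not cover $\alpha>2$ or the square lattice with diagonal bonds. On that lattice the count in Lemma 2 is not available. Theorems 2 and 3 do cover it.
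- The new procedures use the form of the Hamiltonian and take exponential time. They improve the amount of data needed and are not scalable ground-state solvers. We have not tested them numerically.

The main open problem is to reach these sample bounds in polynomial time for an interacting frustrated phase.

## A Overlap with replica-product states

We prove Lemma 5. The ingredients are imaginary-time commutator bounds as in [18], separability of operators near the identity [19], and the conditioning argument for separable measurements from [20].

Cut the torus into rectangles $\Lambda$ with sides between $\ell$ and $2\ell$ cells. Choose the constant $\ell$ so that the terms of $A$ joining different rectangles have total norm at most $\gamma N/3$. Let $A_\Lambda$ be the sum of the terms inside $\Lambda$, and let $e_\Lambda$ be its minimum over replica-product states.

The tensor product of the minimizers is again replica-product, so $\sum_\Lambda e_\Lambda\ge E_A+2\gamma N/3$. Put $B_\Lambda=e_\Lambda-A_\Lambda$ and $B=\sum_\Lambda B_\Lambda$. Then

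$$A+B\ge E_A+\gamma N/3,\tag{9}$$

and each $B_\Lambda$ has nonpositive expectation in replica-product states.

*An operator bound.* Each commutator with $A$ enlarges a support by at most one site. The $n$-fold commutator of $A$ with a bond term therefore has norm at most $C^{n+1}(n+1)!$. Summing the commutator series gives

$$\|e^{-tA}Be^{tA}-B\|\le CtN$$

for $t$ below a fixed constant. The operator $W(t)=e^{-tA}e^{-tB}$ obeys $W'=-(A+e^{-tA}Be^{tA})W$. Using (9) and Grönwall's inequality,

$$\|W(t)\|\le\exp\big[-t(E_A+\gamma N/3)+Ct^2N\big].\tag{10}$$

*A bound on replica-product vectors.* Expand $e^{2tB_\Lambda}=1+\sum_Qc_QQ$ in Pauli strings. For small $t$ we have $\sum_Q|c_Q|\le1$, and

$$e^{2tB_\Lambda}=\Big(1-\sum_Q|c_Q|\Big)+\sum_Q|c_Q|\big(1+\operatorname{sign}(c_Q)\,Q\big).$$

Each operator $1\pm Q$ is a nonnegative combination of tensor products of projectors on the individual copies. The same is therefore true of $e^{2tB_\Lambda}$.

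It follows that $\omega\mapsto\operatorname{Tr}_\Lambda(e^{2tB_\Lambda}\omega)$ maps nonnegative combinations of replica-product states to such combinations on the remaining sites. Since $e^{2tB_\Lambda}\le1+2tB_\Lambda+Ct^2$, this map multiplies the trace by at most $1+Ct^2$. Removing the rectangles one at a time gives

$$\|e^{tB}\Phi\|^2\le e^{Ct^2N}.\tag{11}$$

Finally, $\langle\Psi|\Phi\rangle=e^{tE_A}\langle\Psi|W(t)e^{tB}|\Phi\rangle$. Equations (10) and (11) give

$$|\langle\Psi|\Phi\rangle|\le\exp(-t\gamma N/3+Ct^2N).$$

A sufficiently small constant $t$ proves the lemma. ∎

## B Sampling powers below two

Let $\psi$ be a singlet and $0<\alpha<2$. The case $\alpha=2$ of (1) says that, with $\lambda=e^{-cN}$,

$$\Big|\sum_{x,y}\pi(x)\pi(y)w_1(x)w_2(y)\chi_x(y)\Big|\le\lambda\qquad\text{whenever }|w_1|,|w_2|\le1.\tag{12}$$

Put $r=3/(2-\alpha)$, $\tau=\lambda^{1/(r+2)}$ and $\mathcal N=\sum_y|\psi(y)|^\alpha$. Define $t>0$ by $t^{2-\alpha}=1/(\tau\mathcal N)$.

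The configurations with $|\psi|>t$ have total $p_\alpha$-weight at most $t^{\alpha-2}/\mathcal N=\tau$. Each remaining configuration has weight at most $t^\alpha/\mathcal N=\tau t^2$.

Fix $|w|\le1$ and let $\mathcal A=\{x:|b_w(x)|\ge2\tau\}$. The remaining configurations contribute at least $\tau$ in absolute value to $b_w(x)$ for each $x\in\mathcal A$. Parseval's identity then gives $|\mathcal A|\le2^Nt^2/\tau$.

Set $a=\tau2^{-N/2}/t$ and $a'=\tau^rt$, and define

$$\mathcal A'=\{x\in\mathcal A:|\psi(x)|\ge a\},\qquad \mathcal B=\{y:|\psi(y)|\ge a'\}.$$

These sets satisfy

$$\pi(\mathcal A\setminus\mathcal A')\le|\mathcal A|a^2\le\tau,\qquad \pi(\mathcal B^c)\le a'^{\,2-\alpha}\mathcal N=\tau^2 .$$

Write $\psi_{\mathcal A'}$ and $\psi_{\mathcal B}$ for the restrictions of $\psi$ to these sets. Since $T\psi=\pm\psi$,

$$\pi(\mathcal A')=|\langle\psi_{\mathcal A'}|T|\psi\rangle|\le\tau+|\langle\psi_{\mathcal A'}|T|\psi_{\mathcal B}\rangle|\le\tau+\frac{2^{-N/2}\lambda}{aa'}=2\tau .$$

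The second inequality is (12) with $w_1=a/\psi$ on $\mathcal A'$ and $w_2=a'/\psi$ on $\mathcal B$, both zero elsewhere. Hence $\pi(\mathcal A)\le3\tau$, and

$$\sum_x\pi(x)|b_w(x)|\le2\tau+\pi(\mathcal A)\le5\tau .$$

For large $N$, this is (1) with a smaller constant $c$ depending on $\alpha$. ∎
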